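\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{xspace}
\usepackage{hyperref}

\let\epsilon=\varepsilon
\newcommand{\DSND}{\textsc{Directed Survivable Network Design}\xspace}
\newcommand{\DST}{\textsc{Directed Steiner Tree}\xspace}
\newcommand{\DSF}{\textsc{Directed Steiner Forest}\xspace}
\newcommand{\Round}{\textsc{Round}}
\DeclareMathOperator{\cost}{cost}
\newcommand{\lp}{\mathrm{lp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{An $O(k\log^3 n+\log^4 n)$-Approximation for\\ Directed Survivable Network Design in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
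We give a polynomial-time $O(k\log^3 n+\log^4 n)$-approximation for \DSND in planar graphs, where $k$ is the largest connectivity requirement. It handles arbitrary demand pairs and both edge- and vertex-connectivity. To our knowledge, no polynomial-time polylogarithmic approximation was known even for $k=2$ with a single source. If it suffices to meet a $1-\epsilon$ fraction of each requirement, the ratio becomes $O(\epsilon^{-1}\log^4 n)$ for all $k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \DSND (DSND) consists of a digraph $G=(V,E)$, a cost $c_e\ge 0$ for each edge, and an integer requirement $k_{st}\ge 0$ for each ordered pair of distinct vertices. We want a cheapest $H\subseteq E$ that contains $k_{st}$ disjoint directed paths (dipaths) from $s$ to $t$, for every pair $(s,t)$. In the \emph{edge version} these dipaths may not share edges. In the \emph{vertex version} they may not share internal vertices either. Parallel edges are allowed, and each edge can be bought only once. We write $n:=|V|+|E|$ and $k:=\max_{s,t}k_{st}$, and we assume that $E$ itself is feasible.

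DSND is the basic model of a one-way network that has to survive failures, and it is very hard in general digraphs. The case $k=1$ is \DSF. Dodis and Khanna \cite{DK99} show that it has no $2^{\log^{1-\epsilon}n}$-approximation unless NP has quasi-polynomial time algorithms. Higher connectivity causes similar hardness even if all demands share one source \cite{CLNV14}. For this single-source problem, Liao, Chen, Laekhanukit, and Zhang \cite{LCLZ22} prove a lower bound of $\Omega(2^{k/2}/k)$ on the ratio, assuming $\mathrm{NP}\neq\mathrm{ZPP}$.

Positive results for $k\ge2$ are scarce. Solving a minimum-cost flow problem for each pair gives a ratio equal to the number of pairs. For a single source, polylogarithmic ratios are known in quasi-polynomial time when $k=2$ \cite{GL17}, and in polynomial time when the graph is quasi-bipartite \cite{CLWZ20}. The situation is much better in undirected graphs, where the edge version has a $2$-approximation \cite{Jain01} and the vertex version has an $O(k^3\log n)$-approximation \cite{CK12}.

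Planarity is known to help when each pair asks for only one path. Friggstad and Mousavi \cite{FM23} obtained a logarithmic approximation for planar \DST. Chekuri, Jain, Kulkarni, Zheng, and Zhu \cite{CJKZZ24} extended their method to group and polymatroid versions, and used it to bound the integrality gap of the standard relaxation. Chekuri and Jain \cite{CJ25} gave a polylogarithmic approximation for planar \DSF. Length-constrained versions are treated in \cite{CJ26b,HHJK26}. None of these algorithms protects against a single failure. We know of no earlier result that uses planarity to improve the ratio for DSND with $k\ge 2$.

We show that planar DSND has a polylogarithmic approximation whenever $k$ is polylogarithmic. The dependence on $k$ is linear, whereas in general digraphs it must be exponential even for one source.

\begin{theorem}\label{thm:main}
The edge and vertex versions of \DSND in planar graphs have a polynomial-time $O(k\log^3 n+\log^4 n)$-approximation. The guarantee holds against the standard flow relaxation.
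\end{theorem}

The dependence on $k$ disappears if we may give up a small fraction of the paths.

\begin{theorem}\label{thm:bicriteria}
Let $0<\epsilon<1$. For either version of \DSND in planar graphs, we can find in polynomial time a set $H$ that has more than $(1-\epsilon)k_{st}$ disjoint $s$--$t$ dipaths whenever $k_{st}\ge1$. Its cost is $O(\epsilon^{-1}\log^4 n)$ times the value of the flow relaxation for the full requirements.
\end{theorem}

Both theorems follow from a rounding result that does not look at the demands. A \emph{failure set} for $(s,t)$ is a set $F$ of edges and vertices with $s,t\notin F$. For capacities $x\in\mathbb R_{\ge0}^E$, let $\lambda_x(s,t,F)$ be the value of a maximum $s$--$t$ flow in $G\setminus F$.

\begin{theorem}\label{thm:rounding}
There is a constant $C$ with the following property. Given a planar digraph $G$ and $c,x\in\mathbb R_{\ge0}^E$, we can find in polynomial time a set $H\subseteq\{e: x_e>0\}$ of cost $O(\log^3 n)\cdot\sum_e c_ex_e$ such that, for all $s\ne t$ and all failure sets $F$ for $(s,t)$,
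\[
\lambda_x(s,t,F)>C\,(|F|+\log n)\quad\Longrightarrow\quad H\setminus F\text{ contains an $s$--$t$ dipath.}
\]
\end{theorem}

The theorem also covers non-uniform failures, as in bulk-robust network design \cite{ASZ15}. Suppose we are given a list of scenarios $(s,t,F)$ with $|F|<k$, and $s$ must reach $t$ in $H\setminus F$ in each of them. Compute a cheapest $x$ with $\lambda_x(s,t,F)\ge1$ for all scenarios, multiply it by $C(k+\log n)$, and round. This gives the ratio of Theorem~\ref{thm:main} for any number of scenarios.

Our starting point is the idea of Friggstad and Mousavi \cite{FM23}: buy a separator made of a few cheap dipaths, contract it into the root, recurse, and charge each level of the recursion to the optimum. In their setting the separator is reachable from the root, so the subinstances are independent. After a failure this is no longer true. We use the purchased dipaths for a different purpose. A cut that witnesses low connectivity can cross them only a few times. In the planar dual, such a cut therefore breaks into a few pieces, each confined to one part of the recursion. A directed multicut in the dual of each part then takes care of the pieces.

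Several other ingredients come from earlier work. The separators are those of Lipton and Tarjan \cite{LT79}. The alternation of outward and inward layers is due to Thorup \cite{Thorup04}, and was applied to network design in \cite{CJ25}. Running the recursion of \cite{FM23} on a fractional solution, with a small loss of flow at each level, is from \cite{CJKZZ24}. We choose radii by ball growing, in the spirit of \cite{GVY96}. The multicuts are computed by the algorithm of Kawarabayashi and Sidiropoulos \cite{KS21}. What is new here is the bound on the crossings of a violated cut and the resulting reduction of survivability to dual multicuts.

\section{Preliminaries}\label{sec:prelim}

For a vector $x$ indexed by some set of edges, $\cost(x)$ is the sum of $c_ex_e$ over that set, and $x(A):=\sum_{e\in A}x_e$. For an edge set or a path $A$ we put $\cost(A):=\sum_{e\in A}c_e$. The edges leaving and entering a vertex set $S$ are denoted by $\delta^+(S)$ and $\delta^-(S)$, and $\delta(S)$ is their union. The words \emph{path}, \emph{tree}, \emph{cycle} and \emph{connected} refer to the underlying undirected graph. Logarithms are to base $2$ unless a base is shown.

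The \emph{flow relaxation} of DSND minimizes $\cost(x)$ over all $x\in[0,1]^E$ such that, for each pair $(s,t)$, there is an $s$--$t$ flow of value $k_{st}$ within the capacities $x$. In the vertex version, this flow may also send at most one unit through each vertex other than $s$ and $t$. This linear program has polynomial size. We denote its value by $\lp$.

The following routine reduction is proved in Appendix~\ref{app:triangulate}.

\begin{lemma}[Triangulated instances]\label{lem:triangulate}
It suffices to prove Theorem~\ref{thm:rounding} when the underlying graph of $G$ is a simple plane triangulation with at least four vertices and failure sets contain only vertices.
\end{lemma}

For the rest of this section, let $G$ be such a triangulation. We call its faces \emph{triangles}. There are at most $2n$ of them. Each edge $e$ gives two arcs in the dual, called \emph{darts}. The \emph{forward dart} $e^+$ goes from the triangle on the left of $e$ to the triangle on its right. The \emph{backward dart} $e^-$ goes the other way. A \emph{dual walk} is a directed walk made of darts. Its \emph{$x$-length} is the sum of $x_e$ over all occurrences of forward darts $e^+$, so backward darts contribute nothing. The \emph{cut darts} of $S\subseteq V$ are the darts $e^+$ with $e\in\delta^+(S)$ and the darts $e^-$ with $e\in\delta^-(S)$.

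Given a path $\Pi$ from $s$ to $t$, set $\omega(e^+):=1$ if $\Pi$ traverses $e$ in its own direction, $\omega(e^+):=-1$ if $\Pi$ traverses it in the opposite direction, and $\omega(e^+):=0$ otherwise. Set $\omega(e^-):=-\omega(e^+)$. For a dual walk $W$, let $\omega(W)$ be the sum of $\omega$ over its darts. We use the classical correspondence between cuts and dual cycles (see, e.g., \cite{Reif83}) in the following form.

\begin{lemma}[Cuts and closed dual walks]\label{lem:duality}
Let $\Pi$ be any path from $s$ to $t$, and define $\omega$ as above.
\begin{itemize}
\item[(a)] If $s\in S$ and $t\notin S$, then some closed dual walk $W$ with $\omega(W)\ge1$ consists of distinct cut darts of $S$.
\item[(b)] If $W$ is a closed dual walk with $\omega(W)\ge1$ and $f$ is an $s$--$t$ flow, then the value of $f$ is at most the $f$-length of $W$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Going once around a triangle, we leave $S$ as often as we enter it. Hence equally many cut darts leave and enter each triangle, and the cut darts can be partitioned into closed walks. The path $\Pi$ leaves $S$ once more than it enters $S$, so the $\omega$-values of these walks sum to $1$. One of them is therefore at least $1$.

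(b) Let $N(e)$ be the number of occurrences of $e^+$ in $W$ minus the number of occurrences of $e^-$. Since $W$ is closed, the signed sum of $N$ around every triangle is zero. The triangles generate the cycle space, so there is $p:V\to\mathbb Z$ with $N(e)=p(u)-p(v)$ for every edge $e=(u,v)$. Summing along $\Pi$ gives $p(s)-p(t)=\omega(W)\ge1$. If $f$ has value $\phi\geq 0$, then flow conservation gives
\[
\phi\le\phi\cdot\big(p(s)-p(t)\big)=\sum_{e}f_eN(e).
\]
The right side is at most the $f$-length of $W$.
\end{proof}

We rely on the following bound for multicuts in planar digraphs.\footnote{The algorithm in \cite{KS21} is randomized and can be repeated until it meets the cost bound. Chekuri and Jain \cite{CJ26a} give a deterministic version. The rest of our algorithm is deterministic.}

\begin{theorem}[Kawarabayashi and Sidiropoulos \cite{KS21}]\label{thm:KS}
Let $D$ be a planar digraph on $N\ge2$ vertices whose arcs $a$ have costs $c_a\ge0$ and lengths $\ell_a\ge0$. In polynomial time one can find a set $Y$ of arcs, of cost $O(\log^2N)\cdot\sum_a c_a\ell_a$, such that $D\setminus Y$ has no $u$--$v$ dipath whenever the distance from $u$ to $v$ in $D$ is at least $1$.
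\end{theorem}

\begin{corollary}[Dual multicut]\label{cor:multicut}
Let $A\subseteq E$ and $x\in\mathbb R_{\ge0}^A$. In polynomial time we can find $Y\subseteq\{e\in A:x_e>0\}$ with $\cost(Y)=O(\log^2n)\cdot\cost(x)$ and the following property. Suppose a dual walk uses only darts of edges in $A$, and uses no dart $e^+$ with $e\in Y$. Then there is a dual walk with the same start and end that uses only darts of edges in $A$ and has $x$-length less than $1$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:KS} to the planar digraph formed by the darts of $A$. A dart $e^+$ with $x_e>0$ gets length $x_e$ and cost $c_e$. Every other dart gets length $0$. The cost bound in the theorem does not depend on the costs of these other darts. We give each of them a cost above that bound, so none of them is chosen. Let $Y$ be the set of edges whose forward darts are chosen.
\end{proof}

\section{Planar DSND}\label{sec:main}

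This section proves Theorem~\ref{thm:rounding} and deduces Theorem~\ref{thm:main}. Fix a triangulation $G$ as in Lemma~\ref{lem:triangulate}, with costs $c$ and capacities $x$. The algorithm grows connected subgraphs of $G$ and recurses into their faces. We describe these faces through the dual.

\begin{definition}[Regions]\label{def:region}
Let $Z$ be a nonempty connected subgraph of $G$. Delete the edges dual to $E(Z)$ from the dual graph. A \emph{region} of $Z$ is a connected component $R$ of what remains, and $|R|$ is its number of triangles. The \emph{inner edges} $E(R)$ are the edges of $G$ whose duals belong to $R$. The \emph{inner vertices} of $R$ are the vertices outside $Z$ that lie on a triangle of $R$. The digraph $G_R$ has edge set $E(R)$ and is obtained by identifying all vertices that are not inner vertices of $R$ into a single \emph{root} $r$.
\end{definition}

All edges at an inner vertex of $R$ are inner edges of $R$. Every other vertex is in $Z$ or is joined to $Z$ by inner edges of another region. So $G_R$ is the graph obtained by contracting $E\setminus E(R)$. In particular, it is connected and its planar dual is $R$. A region with one triangle has no inner edges and no inner vertices.

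The next lemma is the separator argument of \cite{LT79}, stated for regions.

\begin{lemma}[Separator]\label{lem:separator}
Let $R$ be a region of $Z$ with $|R|\ge2$, and let $T$ be a spanning tree of $G_R$. In polynomial time we can find an edge $e\in E(R)\setminus T$ with the following property. Let the \emph{separator} $Q$ consist of $e$ and the two paths of $T$ from $r$ to the ends of $e$, viewed as edges of $G$. Then $Z\cup Q$ is connected, and each of its regions inside $R$ has at most $\frac56|R|$ triangles.
\end{lemma}

\begin{proof}
The duals of $E(R)\setminus T$ form a spanning tree of $R$ with maximum degree at most $3$. The largest branch at a centroid of this tree has between $(|R|-1)/3$ and $|R|/2$ nodes. Let $e$ correspond to the tree edge that attaches this branch. Its removal leaves two parts, each with at most $(2|R|+1)/3\le\frac56|R|$ nodes. The edges of $R$ between these parts are dual to the fundamental cycle of $e$ in $T$, and that cycle is contained in $Q$. So every new region lies within one part. Finally, an end of an inner edge that is identified with $r$ is a vertex of $Z$, so $Z\cup Q$ is connected.
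\end{proof}

We need a tree $T$ whose root paths are made of cheap dipaths. A root path may contain many dipaths, but the flow out of any one source will be able to reach only three of them.

\begin{lemma}[Layers]\label{lem:layers}
Let $R$ be a region and $y\in\mathbb R_{\ge0}^{E(R)}$. In polynomial time we can find a partition of $V(G_R)$ into \emph{layers} $L_1,L_2,\ldots$ with $r\in L_1$, and a spanning tree $T$ of $G_R$, such that the following hold.
\begin{itemize}
\item[(a)] The ends of every edge lie in the same layer or in consecutive layers.
\item[(b)] $y(\delta^+(L_j))\le2$ for every odd $j$.
\item[(c)] Every path of $T$ starting at $r$ is a concatenation $e_1,P_1,e_2,P_2,\ldots,e_q,P_q$ for some $q\geq 0$. Each $e_j$ is a single edge, called a \emph{connector}. Each $P_j$, called a \emph{segment}, is a dipath (in one of the two directions, and possibly a single vertex) within $L_j\setminus\{r\}$. All edges of segments have positive $y$-value, and $\sum_j\cost(P_j)\le\cost(y)$.
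\end{itemize}
\end{lemma}

\begin{proof}
If $r$ is the only vertex, take $L_1=\{r\}$. Otherwise we build sets $\{r\}=U_0\subsetneq U_1\subsetneq\cdots$ until all vertices are covered. In step $j$, let $A_j$ be the set of vertices outside $U_{j-1}$ that are joined to $U_{j-1}$ by an edge, of either direction and any $y$-value. Choose one such edge for each vertex of $A_j$. These are the connectors.

Suppose $j$ is odd. Let $d(v)$ be the least cost of a dipath from $A_j$ to $v$ that avoids $U_{j-1}$ and uses only edges of positive $y$-value. For $\rho\ge0$ put
\[
U(\rho):=U_{j-1}\cup\{v\notin U_{j-1}:d(v)\le\rho\}.
\]
Let $\rho_j$ be the least $\rho\ge0$ with $y(\delta^+(U(\rho)))\le1$. It exists because this quantity is zero for large $\rho$. Set $U_j:=U(\rho_j)$. Add to $T$ the connectors and a shortest-path forest on $U_j\setminus U_{j-1}$ whose roots are the vertices of $A_j$. If $j$ is even, do the same with all edges reversed, so that $y(\delta^-(U_j))\le1$. The layers are $L_1:=U_1$ and $L_j:=U_j\setminus U_{j-1}$ for $j\ge2$.

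Part (a) holds because $U_j$ contains all neighbors of $U_{j-1}$. For (b), an edge leaving an odd layer $L_j$ is in $\delta^+(U_j)$, or else $j\ge3$ and it is in $\delta^-(U_{j-1})$. Each of these two sets has $y$-value at most $1$.

The form of the paths in (c) follows from the construction, and $\cost(P_j)\le\rho_j$. It remains to bound $\sum_j\rho_j$. Let $E_j$ be the set of edges for which $j$ is the smaller of the layer indices of the two ends. For odd $j$, the choice of $\rho_j$ gives
\[
\rho_j\le\int_0^{\rho_j}y\big(\delta^+(U(\rho))\big)\,d\rho\le\sum_{e\in E_j}c_ey_e.
\]
To see the second inequality, consider an edge $e=(u,v)$ with $y_e>0$ that contributes to the integral. Since $A_j\subseteq U(0)$, we have $u\in U_j\setminus U_{j-1}$ and $v\notin U_{j-1}$, so $e\in E_j$. It contributes only while $d(u)\le\rho<d(v)\le d(u)+c_e$. The bound for even $j$ is symmetric. The sets $E_j$ are disjoint, so $\sum_j\rho_j\le\cost(y)$.
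\end{proof}

\subsection{Warm-up: Why a bought separator still helps}\label{sec:warmup}

This subsection gives intuition only. Imagine that we have bought a connected subgraph $Z$ that contains $s$ and $t$ and is the union of $q$ dipaths. Imagine that we have also bought all edges with $x_e\ge1$ and a dual multicut in each region of $Z$. Now let a set $F$ of edges fail, and suppose that the set $S$ of vertices still reachable from $s$ misses $t$.

A bought dipath can leave $S$ only along a failed edge, and it must leave $S$ between any two times it enters. So if the dipaths are edge-disjoint, $\delta(S)$ contains $O(|F|+q)$ edges of $Z$. Take a closed dual walk of cut darts that separates $s$ from $t$, and break it at $F$ and at $Z$. This leaves $O(|F|+q)$ pieces. Each piece lies in one region and avoids the multicut of that region, so it can be replaced by a walk of length less than $1$ in the same region. The new closed walk still separates $s$ from $t$, because $Z$ joins $s$ to $t$ and none of the replacements crosses $Z$. It certifies that $\lambda_x(s,t,F)=O(|F|+q)$.

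A separator recursion provides such a subgraph for all pairs at once, with $q=O(\log n)$. For a given pair, we take the separators on the two branches of the recursion that lead to $s$ and to $t$. The real algorithm has two complications. Its separators contain connectors, which we do not buy, and they may contain many segments. Both are handled by discarding a little capacity between layers.

\subsection{The rounding algorithm}\label{sec:algorithm}

The recursive procedure is Algorithm~\ref{alg:round}. It receives a region $R$ of a connected subgraph $Z_R$ and a capacity vector $x^R$ on $E(R)$. To start it, let $Z_0$ consist of one arbitrary vertex $v_0$. Its only region $R_0$ contains all triangles. The output of the whole algorithm is
\[
H:=\{e\in E:x_e\ge1\}\ \cup\ \Round(Z_0,R_0,x).
\]

\begin{algorithm}[ht]
\caption{$\Round(Z_R,R,x^R)$}\label{alg:round}
\textbf{Input}: A connected subgraph $Z_R$, a region $R$ of $Z_R$, and capacities $x^R$ on $E(R)$.\\
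\textbf{Output}: A subset of $E(R)$.
\begin{algorithmic}
\IF{$|R|=1$}
\RETURN $\emptyset$
\ENDIF
\STATE Let $Y_R$ be the dual multicut of Corollary~\ref{cor:multicut} for $E(R)$ and $x^R$.
\STATE Compute layers and a tree $T$ by applying Lemma~\ref{lem:layers} to $R$ and $x^R$.
\STATE Compute a separator $Q_R$ by applying Lemma~\ref{lem:separator} to $R$ and $T$.
\STATE $\mathcal H\gets Y_R\cup\{\text{edges of the segments of the two tree paths in }Q_R\}$
\STATE Obtain $y^R$ from $x^R$ by setting it to $0$ on every edge that leaves an odd layer. \COMMENT{Pruning.}
\FOR{each region $R'$ of $Z_R\cup Q_R$ inside $R$}
\STATE $\mathcal H\gets\mathcal H\cup\Round\big(Z_R\cup Q_R,\ R',\ y^R|_{E(R')}\big)$
\ENDFOR
\RETURN $\mathcal H$
\end{algorithmic}
\end{algorithm}

The regions $R'$ in the loop are the \emph{children} of $R$. Their inner edges partition $E(R)\setminus Q_R$. Every inner vertex of $R$ either lies on $Q_R$ or is an inner vertex of exactly one child.

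\subsection{Analysis}\label{sec:analysis}

Let $h:=\lfloor\log_{6/5}n\rfloor+1$. A region at depth $i$ of the recursion has at most $(5/6)^i\cdot2n$ triangles. So the regions with at least two triangles occupy at most $h$ different depths.

\begin{lemma}[Cost and running time]\label{lem:cost}
The algorithm runs in polynomial time. Every edge $e\in H$ has $x_e>0$, and $\cost(H)=O(\log^3n)\cdot\cost(x)$.
\end{lemma}

\begin{proof}
Regions at the same depth have disjoint sets of triangles and disjoint sets of inner edges. Hence there are $O(nh)$ calls, and each takes polynomial time. Capacities only decrease, so the values $\cost(x^R)$ at one depth sum to at most $\cost(x)$.

The call on $R$ buys only edges with $x^R_e>0$. It pays $O(\log^2n)\cdot\cost(x^R)$ for $Y_R$, and at most $2\cost(x^R)$ for the segments by Lemma~\ref{lem:layers}(c). Summing over the $h$ depths gives $O(\log^3n)\cdot\cost(x)$. The edges with $x_e\ge1$ add at most $\cost(x)$.
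\end{proof}

For the rest of the analysis, fix $s\ne t$ and $F\subseteq V\setminus\{s,t\}$ such that $H\setminus F$ has no $s$--$t$ dipath. We must show that $\lambda_x(s,t,F)=O(|F|+\log n)$.

Call a region of the recursion \emph{active} if $s$ or $t$ is one of its inner vertices. The region $R_0$ is active, and so is the parent of any other active region. Active regions have at least two triangles, and at most two of them occur at each depth. So there are at most $2h$ of them. Call a region \emph{passive} if its parent is active and it is not. Define
\[
Z:=Z_0\cup\bigcup_{R\text{ active}}Q_R .
\]
By Lemma~\ref{lem:separator}, $Z$ is connected. Its regions are exactly the passive regions. It also contains $s$ and $t$. Indeed, either $s=v_0$ or $s$ lies on the separator of the deepest region in which it is an inner vertex, and the same holds for $t$.

Let $x'$ be obtained from $x$ by carrying out the pruning steps of the active regions only. Then $x'\le x$, and
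\begin{equation}\label{eq:xprime}
\begin{aligned}
&x'\le y^R\text{ on }E(R)\quad\text{and}\quad x'=y^R\text{ on }Q_R&&\text{for active }R,\\
&x'=x^R\text{ on }E(R)&&\text{for passive }R.
\end{aligned}
\end{equation}

For an active region $R$, view $s$ as a vertex of $G_R$. It is the root if it is not an inner vertex. Let $L_a$ be its layer. The \emph{window} of $R$ is $L_a$ if $a$ is odd, and $L_{a-1}\cup L_a\cup L_{a+1}$ if $a$ is even, where a layer that does not exist is empty.

\begin{lemma}[Pruning]\label{lem:pruning}
\leavevmode
\begin{itemize}
\item[(a)] Let $R$ be active. If a dipath of $G$ starts at $s$ and all its edges in $E(R)$ have positive $y^R$-value, then its image in $G_R$ stays in the window of $R$.
\item[(b)] $\lambda_{x'}(s,t,F)\ge\lambda_x(s,t,F)-8h$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Both ends of an edge outside $E(R)$ are identified with $r$. So the image is a directed walk in $G_R$ that starts in $L_a$ and uses only edges of positive $y^R$-value. Such a walk cannot leave an odd layer. By Lemma~\ref{lem:layers}(a), it can leave an even layer only for one of the two neighboring odd layers.

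(b) Prune the active regions one at a time, parents before children. Just before $R$ is pruned, the current capacities on $E(R)$ are $x^R$. Take a maximum $s$--$t$ flow in $G\setminus F$ for the current capacities and decompose it into dipaths. Discard the dipaths that use an edge pruned in $R$. The others respect the new capacities.

Consider the first edge pruned in $R$ on a discarded dipath. By (a), its tail is in the window, so it leaves an odd layer of the window. There are at most two such layers. By Lemma~\ref{lem:layers}(b), we discard at most $4$ units of flow. There are at most $2h$ active regions, which gives the bound.
\end{proof}

Let $S$ be the set of vertices reachable from $s$ in $G\setminus F$ along edges $e\in H$ with $x'_e>0$. Then $s\in S$, $t\notin S$ and $S\cap F=\emptyset$. By the definition of $S$,
\begin{equation}\label{eq:closed}
\text{if $e\in\delta^+(S)\cap H$ and $x'_e>0$, then the head of $e$ is in $F$.}
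\end{equation}
The next lemma is where we use the fact that the segments were bought.

\begin{lemma}[Few crossings]\label{lem:crossings}
$|\delta(S)\cap E(Z)|\le4|F|+30h$.
\end{lemma}

\begin{proof}
Let $R$ be active. By \eqref{eq:xprime} and Lemma~\ref{lem:pruning}(a), the image of $S$ in $G_R$ lies in the window of $R$. So every edge of $\delta(S)\cap Q_R$ has an end in the window. The separator $Q_R$ consists of one edge and two tree paths. The window consists of at most three consecutive layers, so it meets at most four connectors and three segments of each tree path.

Let $P$ be one of these segments. It avoids $r$, so it is a dipath of $G$. Its edges are in $H$ and have positive $x^R$-value. They lie within one layer and are not pruned in $R$, so by \eqref{eq:xprime} they have positive $x'$-value. By \eqref{eq:closed}, at most $|F\cap V(P)|$ edges of $P$ leave $S$. Along a dipath, the edges that leave $S$ alternate with those that enter it. Therefore
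\[
|\delta(S)\cap E(P)|\le2\,|F\cap V(P)|+1 .
\]
It follows that $|\delta(S)\cap Q_R|$ is at most $1+2\cdot(4+3)=15$ plus twice the sum of $|F\cap V(P)|$ over the segments of the two tree paths.

The vertices of a segment in $Q_R$ are inner vertices of $R$ and of no child of $R$. A vertex has this property for at most one region $R$. It then lies on at most one segment of each of the two tree paths. So each vertex of $F$ is counted for at most two segments in total. Summing over the at most $2h$ active regions proves the lemma.
\end{proof}

Choose a path $\Pi$ from $s$ to $t$ \emph{inside $Z$}, and let $\omega$ be the corresponding function from Section~\ref{sec:prelim}. Call a dart \emph{free} if its edge is incident to a vertex of $F$. A \emph{run} of a closed dual walk is a maximal cyclically consecutive sequence of darts that are not free. A failed vertex may have many edges in $\delta(S)$. We now show that it needs to interrupt our walk only once.

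\begin{lemma}[Few runs]\label{lem:runs}
There is a closed dual walk $W$ with $\omega(W)\ge1$ and at most $|F|+1$ runs, whose non-free darts are distinct cut darts of $S$.
\end{lemma}

\begin{proof}
Consider the closed dual walks $W$ with $\omega(W)\ge1$ whose non-free darts are distinct cut darts of $S$. One exists by Lemma~\ref{lem:duality}(a). Choose one with the fewest non-free darts, and suppose it has more than $|F|+1$ runs.

Consecutive runs are separated by gaps made of free darts, and there are as many gaps as runs. So two different gaps contain darts whose edges are incident to the same vertex $v\in F$. Let $g$ and $g'$ be the triangles at which these two darts start. Both contain $v$. Cut $W$ at these two positions into a walk $W_1$ from $g$ to $g'$ and a walk $W_2$ from $g'$ to $g$. Each of them contains a run.

Going around $v$ gives a possibly empty walk $X$ of free darts from $g$ to $g'$. Its reverse $\bar X$ also consists of free darts, and $\omega(\bar X)=-\omega(X)$. Thus $W_1\bar X$ and $W_2X$ are closed walks whose $\omega$-values sum to $\omega(W)$. One of them has $\omega$-value at least $1$. It has fewer non-free darts than $W$, a contradiction.
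\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
By Lemmas~\ref{lem:triangulate} and~\ref{lem:cost}, it remains to bound $\lambda_x(s,t,F)$ for the triple fixed above. Let $W$ be the walk from Lemma~\ref{lem:runs}, and let $N:=|\delta(S)\cap E(Z)|$. The runs of $W$ contain at most $N$ darts of edges of $Z$. Deleting these darts breaks the runs into at most $|F|+1+N$ dual walks, which we call \emph{pieces}.

A piece uses no dart of an edge of $Z$, so it lies in a single region $R$ of $Z$. This region is passive, so $x'=x^R$ on $E(R)$. We claim that the piece uses no dart $e^+$ with $e\in Y_R$. Such an edge would be in $\delta^+(S)\cap H$ and would have $x'_e=x^R_e>0$. By \eqref{eq:closed} its head would be in $F$, and $e^+$ would be free. This proves the claim.

By Corollary~\ref{cor:multicut}, we can replace each piece by a dual walk with the same ends that uses only darts of $E(R)$ and has $x'$-length less than $1$. Let $W'$ be the resulting closed walk. Since $\Pi$ lies in $Z$, the function $\omega$ vanishes on all darts of the pieces and of their replacements. Hence $\omega(W')=\omega(W)\ge1$.

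Let $f$ be a maximum $s$--$t$ flow in $G\setminus F$ within the capacities $x'$. The $f$-length of $W'$ has three kinds of contributions.
\begin{itemize}
\item The free darts kept from $W$ contribute $0$, because $f$ avoids $F$.
\item Each replacement contributes less than $1$, because $f\le x'$.
\item Each of the at most $N$ remaining darts contributes less than $1$. This is clear for a backward dart. For a forward dart $e^+$, the edge $e$ leaves $S$ and its head is not in $F$. By \eqref{eq:closed}, either $x'_e=0$ or $e\notin H$. In the second case $x'_e\le x_e<1$.
\end{itemize}
Lemmas~\ref{lem:duality}(b) and~\ref{lem:crossings} now give
\[
\lambda_{x'}(s,t,F)\le|F|+1+2N\le9|F|+60h+1 .
\]
By Lemma~\ref{lem:pruning}(b), $\lambda_x(s,t,F)\le9|F|+68h+1$. Since $h=O(\log n)$, this is at most $C(|F|+\log n)$ for a suitable constant $C$.
\end{proof}

We return to an arbitrary planar instance of DSND. The next lemma relates the flow relaxation to failure sets.

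\begin{lemma}[Deficient pairs]\label{lem:deficient}
Let $x$ be feasible for the flow relaxation and let $\alpha>0$. Let $H$ be obtained by applying Theorem~\ref{thm:rounding} to $\alpha x$. If the maximum number of disjoint $s$--$t$ dipaths in $H$ is $\ell$, then
\[
\alpha\,(k_{st}-\ell)\le C\,(\ell+\log n).
\]
\end{lemma}

\begin{proof}
By Menger's theorem, some failure set $F$ with $|F|=\ell$ meets every $s$--$t$ dipath of $H$. It consists of edges in the edge version, and of edges and vertices in the vertex version. The relaxation provides a flow of value $k_{st}$ that sends at most one unit through each element of $F$. Decompose it into dipaths and discard those that meet $F$. This shows that $\lambda_{\alpha x}(s,t,F)\ge\alpha(k_{st}-\ell)$. On the other hand, Theorem~\ref{thm:rounding} gives $\lambda_{\alpha x}(s,t,F)\le C(\ell+\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
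Solve the flow relaxation and apply Lemma~\ref{lem:deficient} with $\alpha:=C(k+\log n)$. If some pair had $\ell<k_{st}$, we would get $\alpha\le C(k-1+\log n)$, which is false. So $H$ is feasible. Its cost is $O(\log^3n)\cdot\alpha\cdot\lp=O(k\log^3n+\log^4n)\cdot\lp$.
\end{proof}

\section{Large requirements}\label{sec:large}

The factor $k$ in Theorem~\ref{thm:main} pays for the last few paths of each pair. A pair that misses an $\epsilon$ fraction of its paths has a cut with much more unused capacity, so a smaller scaling factor suffices.

\begin{proof}[Proof of Theorem~\ref{thm:bicriteria}]
Solve the flow relaxation and apply Lemma~\ref{lem:deficient} with $\alpha:=2C\epsilon^{-1}\log n$. The cost of $H$ is $O(\epsilon^{-1}\log^4n)\cdot\lp$. Suppose a pair with $k_{st}\ge1$ has only $\ell\le(1-\epsilon)k_{st}$ disjoint dipaths in $H$. Since $k_{st}\ge1$ and $\log n\ge1$,
\[
\alpha\,(k_{st}-\ell)\ \ge\ 2C\,k_{st}\log n\ \ge\ C\,(k_{st}+\log n)\ >\ C\,(\ell+\log n).
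\]
This contradicts the lemma.
\end{proof}

\section{Concluding Remarks}

The linear dependence on $|F|$ in Theorem~\ref{thm:rounding} is best possible up to polylogarithmic factors. Suppose a rounding procedure always pays at most $\beta\cdot\cost(x)$. Join $s$ to $t$ by $m$ parallel edges of cost $1$ and capacity $1/(2\beta)$. The procedure buys at most $m/2$ of them. If these fail, the flow that remains is at least $m/(4\beta)\ge|F|/(2\beta)$. This example concerns only the rounding theorem, and we prove no lower bound for DSND itself.

Two of the three logarithms in the cost bound of Theorem~\ref{thm:rounding} come from Theorem~\ref{thm:KS}. Any better bound there would improve all our results by the same factor. Another direction is to go beyond planar graphs. Our proof needs the dual in order to split a cut into pieces and reroute them one at a time, and we do not know what should replace this step in graphs that exclude a fixed minor.

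\appendix
\section{Proof of Lemma~\ref{lem:triangulate}}\label{app:triangulate}

\begin{proof}
Delete all loops and subdivide every remaining edge $e$ with a new vertex $v_e$. Both halves keep the direction, cost and capacity of $e$. The underlying graph is now simple and planar. Add isolated vertices if there are fewer than four vertices. Then add edges of arbitrary direction, with cost and capacity $0$, until the underlying graph is a simple triangulation. Call the result $\widehat G$ and its capacities $\widehat x$. The size of $\widehat G$ is $O(n)$, and $\cost(\widehat x)\le2\cost(x)$.

Apply the triangulated case of Theorem~\ref{thm:rounding} to obtain $\widehat H$. It contains none of the added edges, since they have capacity $0$. Let $H$ be the set of original edges both of whose halves are in $\widehat H$. Then $\cost(H)\le\cost(\widehat H)$, and $x_e>0$ for all $e\in H$.

Given a failure set $F$ for $(s,t)$ in $G$, form $\widehat F$ by dropping loops and replacing every other edge $e\in F$ by the vertex $v_e$. Then $|\widehat F|\le|F|$ and $\lambda_{\widehat x}(s,t,\widehat F)=\lambda_x(s,t,F)$. An $s$--$t$ dipath in $\widehat H\setminus\widehat F$ uses both halves of each edge that it meets, so it gives an $s$--$t$ dipath in $H\setminus F$. Theorem~\ref{thm:rounding} follows for $G$ after increasing $C$ by a constant factor.
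\end{proof}

\end{document}
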